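\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Q}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\meas}{\mathcal F}
\newcommand{\vol}{\mathcal V}
\newcommand{\quo}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\Un}{\mathrm U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Fefferman's measure on ball quotients]{The sharp isoperimetric inequality for Fefferman's measure on some quotients of the ball}
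\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\ge4$ the sharp isoperimetric inequality for Fefferman's measure, known for holomorphic images of the ball in $\C^n$, holds strictly for all holomorphic images of certain strongly pseudoconvex domains whose fundamental group is free of any given positive rank. The biholomorphically invariant isoperimetric constant of these domains equals that of the ball.

We also show that in every dimension $n\ge2$ the infimum defining this constant can fail to be attained. This answers a question of Barrett and Hammond.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fefferman's measure}

A strongly pseudoconvex hypersurface $Z=\{\rho=0\}$ in $\C^n$, $n\ge2$, carries the measure $\sigma_Z$ of [Fef], given by
\[
\sigma_Z\wedge d\rho=2^{2n/(n+1)}M(\rho)^{1/(n+1)}\omega_{\C^n},
\qquad
M(\rho)=-\det\begin{pmatrix}0&\rho_{z_j}\\ \rho_{\bar z_k}&\rho_{z_j\bar z_k}\end{pmatrix}.
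\]
Here $\omega_{\C^n}$ is euclidean volume. We write $\meas(Z)$ for the total mass. Under a biholomorphic map $H$ one has
\begin{equation}\label{E:law}
H^*\sigma_{H(Z)}=|\det H'|^{2n/(n+1)}\sigma_Z.
\end{equation}

\subsection{The isoperimetric constant}

Suppose that $Z$ is the smooth boundary of a bounded domain $\Omega$ of volume $\vol(Z)$. Call a smooth embedding $H\colon\bar\Omega\to\C^n$ \emph{admissible} if it is holomorphic in $\Omega$. Barrett and Hammond [BH] study
\[
\quo(Z)=\frac{\meas(Z)^{(n+1)/n}}{\vol(Z)},\qquad
\quo^*(Z)=\inf_{H\text{ admissible}}\quo(H(Z)).
\]
Let $U$ be the unit ball, $Z_0$ the unit sphere and $\quo_n=\quo(Z_0)$; thus $\quo_2=8\pi$.

Two lower bounds are proved in [BH, Theorems 22 and 25]: holomorphic images of the ball in $\C^2$ satisfy $\quo\ge4\pi$, and $\quo^*(Z)$ is always positive. The sharp form $\quo^*(Z_0)=\quo_n$ of the first bound now follows from the contraction theorem of Li and Su [LS], which extends work of Kulikov [Kul], together with Kalaj's proof [Kal] of the isoperimetric hypothesis made there. It is also asked in [BH, Questions 26 and 27, Remark 28], for all $n\ge 2$, whether the sphere maximizes $\quo^*$ and whether the infimum is always attained.

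The Yamabe problem [Sch] and the isoperimetric problem of Hang, Wang and Yan [HWY] suggest that every domain inequivalent to the ball should have $\quo^*<\quo_n$ and should have an extremal map. We show that both expectations are wrong. For $n\ge4$ the sharp inequality for the ball extends to domains of infinitely many topological types (Theorem \ref{T:Main}), so the sphere cannot be the only maximizer of $\quo^*$. In every dimension $n\ge2$ there are explicit real-analytic Reinhardt domains with no extremal (Theorems \ref{T:Main} and \ref{T:Low}). Both results rest on the fact that a Jacobian has no zeros.

\subsection{Plan of paper}

The domains and the results are described in \S\ref{S:dom}. In \S\ref{S:aut} we lift the problem to the ball and show that a map with $\quo\le\quo_n$ must be governed by a Szeg\H o kernel. The cost of removing the zeros of that kernel is estimated in \S\ref{S:strip}, and \S\ref{S:second} shows that it is prohibitive when $n\ge4$. Dimensions two and three are treated in \S\ref{S:low}.

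\subsection{Note}

Most arguments concern a sequence of domains along which a parameter $L$ tends to infinity. We omit the index and pass to subsequences freely. As a result our thresholds for $L$ are not effective.

\section{A special family of domains}\label{S:dom}

\subsection{Construction}

Fix $r\ge1$ and distinct points $\xi_1^-,\xi_1^+,\dots,\xi_r^-,\xi_r^+$, in this cyclic order, on the boundary of the unit disk $\Delta$. Let $g_l$ be the hyperbolic translation from $\xi_l^-$ towards $\xi_l^+$ of length $L$ (in curvature $-1$). For large $L$ the $g_l$ freely generate a Schottky group. We denote its limit set by $\Lambda$. The quotient of $\Delta$ can be realized as a bounded plane domain $D$ with $r+1$ boundary circles, and the covering $f\colon\Delta\to D$ extends locally biholomorphically across $\dee\Delta\setminus\Lambda$. Define $R_D$ by $R_D(f(z))=|f'(z)|(1-|z|^2)$. For any real $v$ harmonic near $\bar D$ put
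\begin{equation}\label{E:dom}
\Omega=\{(z,w)\in D\times\C^{n-1}:|w|^2<R_D(z)e^{v(z)}\},\qquad Z=\dee\Omega.
\end{equation}

Choose a holomorphic $\mu$ with $|\mu|^2=|f'|e^{v\circ f}$. Then $\varpi(z,w)=(f(z),\mu(z)w)$ is a locally biholomorphic covering of $\bar\Omega$ by $\bar U\setminus\Lambda$, where $\Lambda$ is placed in $\{w=0\}$. Hence $Z$ is real-analytic and strongly pseudoconvex, and $\pi_1(\Omega)$ is free of rank $r$.

\begin{Ex}
For $r=1$ the domain $D$ is an annulus, and $v=(\kappa-1)\log|z|+\text{const}$ gives
\[
\Omega_{L,\kappa}=\Big\{(z,w):\big|\log|z|\big|<\frac{\pi^2}{L},\ \ |w|^2<2|z|^\kappa\cos\Big(\frac{L}{2\pi}\log|z|\Big)\Big\}.
\]
We call the boundary $Z_{L,\kappa}$. Such domains go back to Burns and Shnider [BS].
\end{Ex}

\subsection{Results}

\begin{Thm}\label{T:Main}
Let $n\ge4$. There is $L_0$, depending only on $n$ and the points $\xi_l^\pm$, such that for $L\ge L_0$ every hypersurface \eqref{E:dom} satisfies
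\[
\quo(H(Z))>\quo_n\quad\text{for all admissible }H.
\]
The constant is sharp. Thus $\quo^*(Z)=\quo^*(Z_0)$, and there is no extremal.
\end{Thm}

The restriction on $n$ is necessary, but extremals can be absent without it.

\begin{Thm}\label{T:Low}
Let $n=2$ or $3$, fix $\kappa\in[0,\frac12]$, and let $L$ be sufficiently large.
\begin{enumerate}
\item[(a)] Every hypersurface \eqref{E:dom} satisfies $\quo^*(Z)\ge\quo_n-Ce^{-nL/2}$, while $\quo^*(Z_{L,\kappa})\le\quo_n-ce^{-nL/2}$. Here $C,c>0$ do not depend on $L$ or $v$. For $n=2$,
\[
\quo^*(Z_{L,0})=8\pi-(96\pi+o(1))e^{-L}.
\]
\item[(b)] If $n=3$, no hypersurface \eqref{E:dom} has an extremal.
\item[(c)] If $n=2$ and $\kappa>0$, then $Z_{L,\kappa}$ has no extremal.
\end{enumerate}
\end{Thm}

\subsection{Shears}

Any $h$ that is holomorphic and zero-free near $\bar D$ is the Jacobian of the admissible map
\begin{equation}\label{E:shear}
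H(z,w)=(z,h(z)w_1,w_2,\dots,w_{n-1}).
\end{equation}

\begin{Lem}\label{L:upper}
The hypersurfaces \eqref{E:dom} satisfy $\quo^*(Z)\le\quo_n$.
\end{Lem}

\begin{proof}
Write $R=R_De^v$. For the map \eqref{E:shear}, $\meas(H(Z))$ and $\vol(H(Z))$ are dimensional multiples of
\[
\int_D|h|^{\frac{2n}{n+1}}R^{n-2}\big(|R_z|^2-RR_{z\bar z}\big)^{\frac1{n+1}}dA
\quad\text{and}\quad\int_D|h|^2R^{n-1}dA.
\]
After a rigid motion of the plane, $0\in\dee D$ and $R=c\Re z+O(|z|^2)$ with $c>0$. Take $h=(z+\tau)^{-n-1}$, substitute $z=\tau s$ and let $\tau\searrow0$. The powers of $\tau$ cancel in $\quo$, and the rescaled integrands are $O((1+|s|)^{-n-2})$. In the limit we obtain the quotient for $\{|w|^2<c\Re s\}$ with $h=(s+1)^{-n-1}$. This $h$ is a constant multiple of the Jacobian of a Cayley transform onto $U$, so the limit is $\quo_n$.
\end{proof}

\section{Automorphic forms}\label{S:aut}

\subsection{Reformulation}

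Give $\C^{n+1}$ the form $\ip xy=x_0\bar y_0-\sum_{j\ge1}x_j\bar y_j$, and identify $p\in\bar U$ with the line through $(1,p)$. We extend each holomorphic function $G$ on $U$ by $G(t,tp)=t^{-n}G(p)$. From now on $a,b,y$ denote unit vectors for this form, and $o=(1,0,\dots,0)$. If $a$ lies over $p$, then $|G(a)|=(1-|p|^2)^{n/2}|G(p)|$. The invariant distance $d$ and the Szeg\H o kernel of $U$ are given by
\[
\cosh d(a,b)=|\ip ab|,\qquad k_a(x)=\ip xa^{-n}.
\]
Note that $|k_a(b)|$ changes by a bounded factor when $b$ moves a bounded distance.

Let $d\sigma$ and $dV$ be the normalized euclidean measures on $Z_0$ and $U$, and put
\[
q=2(n+1)/n\in(2,3].
\]
For $T\in\Un(1,n)$, replacing $G$ by $G\circ T$ pulls back the measures $|G|^2d\sigma$ and $|G|^qdV$.

Let $\Gamma$ be any lift of the deck group of $\varpi$ to $\Un(1,1)\times\Un(n-1)$, with generators again called $g_l$. Let $\HH$ be the space of $\Gamma$-invariant holomorphic $G$ that are smooth on $\bar U\setminus\Lambda$, and set
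\[
\|G\|^2=(G,G)=\int_{(Z_0\setminus\Lambda)/\Gamma}|G|^2d\sigma,\qquad
\|G\|_q^q=\int_{U/\Gamma}|G|^qdV.
\]
The function $a\mapsto|G(a)|$ descends to $\Omega$ and tends to $0$ at $Z$, so it has a maximum $\|G\|_\infty$. We use the same notation for the trivial group, for which $\|\cdot\|$ is the norm of $H^2(U)$.

Given an admissible $H$, put $G=(\det(H\circ\varpi)')^{n/(n+1)}$. By the chain rule $|G\circ g_l|=|G|$. After multiplying each $g_l$ by a unimodular scalar, $G$ is therefore a \emph{zero-free} element of $\HH$. By \eqref{E:law},
\begin{equation}\label{E:quo}
\quo(H(Z))=\quo_n\,\big(\|G\|/\|G\|_q\big)^q.
\end{equation}
All estimates below are uniform in $v$ and in the choice of lift.

\subsection{Short loops}

Let $|\gamma|$ denote word length, and define
\[
e_\gamma=|\ip a{\gamma a}|^{-n},\qquad
\eps=\eps(a)=\sum_{\gamma\ne1}e_\gamma,\qquad
m=m(a)=\sum_{\gamma\ne1}\ip a{\gamma a}^{-n}\in[-\eps,\eps].
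\]
Write $a=(s^{-1}y,a')\in\C^2\times\C^{n-1}$ with $y$ a unit vector and $0<s\le1$. Call $a$ \emph{reduced} if $y$ has the least euclidean norm $|y|$ in its orbit. Every orbit contains a reduced vector.

\begin{Lem}\label{L:loops}
As $L\to\infty$ we have, uniformly for reduced $a$ and $\gamma\ne1$,
\[
\ip a{\gamma a}^{-n}=(1+o(1))s^{2n}\ip y{\gamma y}^{-n},\qquad
\sum_{|\gamma|\ge2}e_\gamma^{1/2}=o(\eps^{1/2}).
\]
For all $a$ we have $\eps\le Ce^{-nL/2}$ and $\sum_{\gamma\ne1}e_\gamma^{1/2}\le C\eps^{1/2}$.
\end{Lem}

\begin{proof}
Put $\lambda=e^{L/2}$. There are fixed, pairwise independent null vectors $\xi_g\in\C^2$, indexed by the letters $g=g_l^{\pm1}$, such that up to a unimodular factor
\[
gy=\lambda\ip y{\xi_{g^{-1}}}\xi_g+\lambda^{-1}\ip y{\xi_g}\xi_{g^{-1}},\qquad \ip{\xi_g}{\xi_{g^{-1}}}=1.
\]
Let $y_g=|\ip y{\xi_g}|$ and $\nu=\min_gy_g$. Since $2y_gy_{g^{-1}}\ge\ip yy=1$, we have
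\[
\lambda/3\le\min_g|\ip{gy}y|\le C\lambda\nu|y|.
\]
From $|y|\le|g^{-1}y|\le C\lambda y_g+C|y|/\lambda$ we get $\nu\ge c|y|/\lambda$. Hence $gy$ is a unimodular multiple of $\lambda y_{g^{-1}}(\xi_g+O(\lambda^{-1}))$. By induction, a reduced word $\gamma=g\cdots g'$ of length $\ell\ge2$ satisfies $\gamma y=\beta(\xi_g+O(\lambda^{-2}))$ with $|\beta|\ge(c\lambda)^\ell y_{g'^{-1}}$. So
\[
|\ip{\gamma y}y|\ge\tfrac12(c\lambda)^\ell y_gy_{g'^{-1}}.
\]
The product $y_gy_{g'^{-1}}$ is always at least $c\nu|y|/\lambda$. For $\ell=2$ the two subscripts differ, and it is at least $c\nu|y|$. In either case
\[
|\ip{\gamma y}y|\ge(c\lambda^{1/3})^\ell\min_g|\ip{gy}y|.
\]
Finally $\ip{\gamma a}a=s^{-2}(\ip{\gamma y}y+O(1))$, and there are at most $(2r)^\ell$ words of length $\ell$. This proves all assertions for reduced $a$. The last two are invariant under $\Gamma$.
\end{proof}

\subsection{The Szeg\H o kernel}

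The Szeg\H o kernel for Fefferman's measure (see [BL]) is here the Poincar\'e series $P_a=\sum_\gamma k_{\gamma a}$.

\begin{Lem}\label{L:kernel}
For large $L$ we have $P_a\in\HH$ and $(G,P_a)=G(a)$ for $G\in\HH$. In particular $\|P_a\|^2=1+m$ and $\|G\|_\infty\le2\|G\|$.
\end{Lem}

\begin{proof}
Conjugate $\Gamma$ so that $a=o$. If $\gamma o$ lies over $p_\gamma$, then
\begin{equation}\label{E:kgamma}
|k_{\gamma o}(p)|=e_\gamma|1-p\cdot\bar p_\gamma|^{-n},\qquad 1-|p_\gamma|^2=e_\gamma^{2/n}.
\end{equation}
The $p_\gamma$ accumulate only on the limit set, so the series converges uniformly near each other point of $\bar U$. The ratio $|G|/\sum|k_{\gamma o}|$ is continuous on $\bar\Omega$, hence bounded. Since $\|k_{\gamma o}\|_{H^1}\le Ce_\gamma\log(2/e_\gamma)$ by [Rud, 1.4.10], it follows that $G\in H^1(U)$. Unfolding gives $(G,P_o)=\int_{Z_0}G\,d\sigma=G(o)$.
\end{proof}

If $a$ is a point of its orbit nearest to $b$, then $d(a,\gamma a)\le2d(b,\gamma a)$ for all $\gamma$, and so
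\begin{equation}\label{E:near}
|P_a(b)-k_a(b)|\le C\sum_{\gamma\ne1}e_\gamma^{1/2}=o(1).
\end{equation}

The next estimate uses the classical argument of Hardy and Littlewood [HL].

\begin{Lem}\label{L:weak}
For $G\in\HH$ and $\tau>0$, the set where $|G(a)|\le\tau$ contributes at most $C\tau^{2/n}\|G\|^2$ to $\|G\|_q^q$. In particular $\|G\|_q\le C\|G\|$.
\end{Lem}

\begin{proof}
Use a fundamental domain defined by a condition on $z$ alone. For $(z,w)\in Z_0$ let $G^*(z,w)=\sup_{0\le t<1}|G(z,tw)|$. The maximal theorem on the disks $t\mapsto(z,tw)$ gives $\|G^*\|\le C\|G\|$. With $u=1-|z|^2-t^2|w|^2$ we have $dV\le C\,du\,d\sigma$, and
\[
\int_0^\infty\min(G^*,\tau u^{-n/2})^q\,du=C\tau^{2/n}(G^*)^2.
\]
For the last assertion take $\tau=2\|G\|$.
\end{proof}

\subsection{Concentration}

Suppose that $L\to\infty$, or else that $\Gamma$ is trivial throughout. A \emph{frame} is a sequence $T\in\Un(1,n)$, and its \emph{center} is $To$. Two frames \emph{diverge} if $d(To,\Gamma T'o)\to\infty$. If $\phi\in\HH$ has bounded norm, then $\phi\circ T$ subconverges locally uniformly by Lemma \ref{L:kernel}. We call the limit the \emph{profile} of $\phi$ in that frame.

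\begin{Lem}\label{L:Bessel}
The profiles $\Phi^j$ of $\phi$ in finitely many mutually divergent frames $T^j$ lie in $H^2(U)$, and $\sum\|\Phi^j\|^2\le\liminf\|\phi\|^2$.
\end{Lem}

\begin{proof}
Fix finite sums $u^j=\sum_\nu c_{j\nu}k_{a_{j\nu}}$ and put $u=\sum_{j,\nu}c_{j\nu}P_{T^ja_{j\nu}}$. By \eqref{E:near} we have $\|u\|^2\to\sum\|u^j\|^2$, while $(\phi,u)\to\sum\bar c_{j\nu}\Phi^j(a_{j\nu})$. Now apply the Cauchy--Schwarz inequality and the density of such sums in $H^2(U)$.
\end{proof}

The inequality in part (a) below is contained in [LS] and [Kal]. We need the equality cases and the compactness statement as well, so we give a direct proof. It combines concentration-compactness [Lio] with the center-of-mass argument used by Frank and Lieb [FL].

\begin{Lem}\label{L:conc}
{\rm(a)} Zero-free $G\in H^2(U)$ satisfy $\|G\|_q\le\|G\|$, with equality only for multiples of the $k_a$.

{\rm(b)} If $L\to\infty$ and $G\in\HH$ is zero-free with $\|G\|_\infty=1$ and $\|G\|\le\|G\|_q$, then $\|G\|\to1$.
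\end{Lem}

\begin{proof}
Let $A\in[1,\infty)$ be the supremum of $\|G\|_q/\|G\|$ in (a). Consider either a maximizing sequence for $A$, smooth on $\bar U$ and with $\|G\|_\infty=1$, or a sequence as in (b) with $\liminf\|G\|_q/\|G\|\ge A$. Lemma \ref{L:weak} with $\tau=1$ shows that $\|G\|$ is bounded; say $\|G\|^2\to X$. Let $\Phi^1$ be the profile at a maximum point, and put $X_1=\|\Phi^1\|^2\ge1$.

Fix $\tau>0$. As long as there are points with $|G(a)|>\tau$ at unbounded distance in $U/\Gamma$ from the centers chosen so far, add a frame centered at such points. Each new profile has norm at least $\tau$ and is zero-free by Hurwitz's theorem. By Lemma \ref{L:Bessel} the process stops, and then Lemma \ref{L:weak} gives
\[
A^qX^{q/2}\le\sum_j\|\Phi^j\|_q^q+C\tau^{2/n}
\le\|\Phi^1\|_q^q+A^q(X-X_1)^{q/2}+C\tau^{2/n}.
\]
Let $\tau\to0$. Since $\|\Phi^1\|_q^q\le A^qX_1^{q/2}$ and $q>2$, we find that $X=X_1$ and that $\Phi^1$ attains $A$.

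Now let $G$ be any function attaining $A$, and let $\mu,\nu$ be the probability measures proportional to $|G|^2d\sigma$ and $|G|^qdV$. The function $a\mapsto\int\log|\ip{(1,p)}a|\,d\mu$ tends to $+\infty$ at the boundary because $\mu$ has no atoms. Moving a minimum point to $o$, we may assume $\int p\,d\mu=0$. The function
\[
\C^n\ni c\longmapsto\frac12\log\int|e^{c\cdot p}|^2d\mu-\frac1q\log\int|e^{c\cdot p}|^qd\nu
\]
has a minimum at $0$. Its gradient there gives $\int p\,d\nu=0$, and its Laplacian gives
\[
\int|p|^2d\nu\le\frac2q=\frac n{n+1}=\int|p|^2dV.
\]
The spherical means of $|G|^q$ increase strictly unless $G$ is constant, so this forces $G$ to be constant. Hence $A=1$ and (a) holds. In (b) it follows that $\Phi^1$ is a multiple of some $k_a$ with $\|\Phi^1\|_\infty=1$, so $X=1$.
\end{proof}

\section{Zero-free functions on a strip}\label{S:strip}

Parametrize the disk $\{w=0\}$ by $\Sigma=\{\zeta=t+i\alpha:|\alpha|<\pi/2\}$, using
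\[
x(\zeta)=\sqrt2\,\big(\cosh\tfrac\zeta2,\sinh\tfrac\zeta2,0\big),\qquad
\ip{x(\zeta)}{x(\zeta')}=2\cosh\tfrac{\zeta-\bar{\zeta'}}2.
\]
Let $\A$ be the space of holomorphic functions on $\Sigma$ with
\[
\|\Phi\|^2=\frac{n-1}\pi\int_\Sigma|\Phi|^2(2\cos\alpha)^{n-2}dA<\infty.
\]
The map $G\mapsto G\circ x$ is a contraction from $H^2(U)$ onto $\A$, and it is isometric on functions independent of $w$. So $\A$ has reproducing kernel $(2\cosh\frac{\zeta-\bar{\zeta'}}2)^{-n}$, and
\begin{equation}\label{E:point}
|\Phi(\zeta)|^2(2\cos\alpha)^n\le\|\Phi\|^2.
\end{equation}

Halfway around a short loop, $P_a$ will be modeled on
\[
F_\theta(\zeta)=e^{-n\zeta/2}+e^{i\theta}e^{n\zeta/2},\qquad
|F_\theta|^2=2\cosh nt+2\cos(n\alpha+\theta).
\]
This function has a zero in $\Sigma$ unless $n=2$ and $e^{i\theta}=1$.

\begin{Prop}\label{P:strip}
Let $n\ge4$ and $\Phi\in\A$. If $F_\theta+\Phi$ has no zeros in $\Sigma$, then $\|\Phi\|^2>2\cos\theta$.
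\end{Prop}

\begin{proof}
Since $\Phi\ne0$, we may assume $|\theta|<\pi/2$. Suppose that $\|\Phi\|^2\le2$, and put $W=\Phi/F_\theta$ and $\alpha_1=3\pi/(2n)$. On $0\le\alpha\le\alpha_1$ the function $1+W$ has no zeros and exactly one pole, which is simple and interior. By \eqref{E:point}, $|W|<1$ on $\R$ and $W\to0$ at both ends of this substrip. So $\arg(1+W)$ increases by $2\pi$ along the line $\alpha=\alpha_1$.

Hence this line contains a point $\zeta_+$ at which $W<-1$ and $\dee_t\arg(1+W)\ge0$. At that point $\Im(W'/W)\ge0$, and therefore
\begin{equation}\label{E:cross}
|\Phi|>|F_\theta|,\qquad\dee_\alpha\log|\Phi|\le\dee_\alpha\log|F_\theta|\qquad\text{at }\zeta_+.
\end{equation}
Reflection in $\R$, which changes the sign of $\theta$, gives a corresponding point $\zeta_-$ on the line $\alpha=-\alpha_1$. The numbers $A_\pm=|F_\theta(\zeta_\pm)|^2$ satisfy $A_\pm\ge2\pm2\sin\theta$, so $A_++A_-\ge4$. If $n\ge5$, then $2\cos\alpha_1>1$, and \eqref{E:point} already gives $\|\Phi\|^2>2$.

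For $n=4$ we use the derivative as well. Here $\tan\alpha_1=1+\sqrt2$ and $s:=4\cos^2\alpha_1=2-\sqrt2$. Let $\Pi_\pm$ be the orthogonal projection whose kernel consists of the functions with a double zero at $\zeta_\pm$. Transfer $\A$ to the disk, with $\zeta_+$ at the origin. The reproducing kernel becomes $(1-z\bar{z'})^{-4}$, and $1,2z$ is an orthonormal basis for the range of $\Pi_+$. The function $M=|\Phi|(2\cos\alpha)^2$ becomes $(1-|z|^2)^2$ times the modulus of the transferred function, and $|d\zeta/dz|=2\cos\alpha_1$ at the origin. Thus
\[
\|\Pi_+\Phi\|^2=M^2\big(1+\cos^2\alpha_1\,|\nabla\log M|^2\big)\big|_{\zeta_+}.
\]
By \eqref{E:cross} we have $M^2\ge s^2A_+$ and $\dee_\alpha\log M\le4/A_+-2\tan\alpha_1$ there. Arguing in the same way at $\zeta_-$, we get
\[
\|\Pi_\pm\Phi\|^2\ge B(A_\pm),\qquad
B(A)=s^2A\Big(1+s\max\big(0,1+\sqrt2-2/A\big)^2\Big).
\]
The function $B$ is convex and increasing, so
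\[
\|\Pi_+\Phi\|^2+\|\Pi_-\Phi\|^2\ge2B(2)=4s^2(1+2s)>2.98.
\]

We may suppose that $\zeta_-$ corresponds to $\beta\in(0,1)$. Comparing normalized kernels gives $1-\beta^2\le\cos^2\alpha_1=s/4$. The range of $\Pi_-$ has the orthonormal basis
\[
(1-\beta^2)^2(1-\beta z)^{-4},\qquad2(1-\beta^2)^2(\beta-z)(1-\beta z)^{-5}.
\]
The inner products of these functions with $1$ and $2z$ are $(1-\beta^2)^2$ times $1$, $2\beta$, $2\beta$ and $5\beta^2-1$. Hence $\|\Pi_+\Pi_-\|\le5(s/4)^2<0.11$. Since $\|\Pi_++\Pi_-\|\le1+\|\Pi_+\Pi_-\|$, we obtain $\|\Phi\|^2>2.98/1.11>2$, a contradiction.
\end{proof}

\section{The sharp inequality}\label{S:second}

\subsection{Second variation}\label{SS:second}

Let $L\to\infty$, and suppose that
\[
G=P_a+\phi\in\HH,\qquad\delta^2:=\eps(a)+\|\phi\|^2\to0.
\]
In this subsection we conjugate $\Gamma$ so that $a=o$, and we write $\psi=G-1$. The Dirichlet domains $\DD=\{p\in U:|k_{\gamma o}(p)|\le1\text{ for all }\gamma\}$ exhaust $U$.

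By \eqref{E:kgamma}, the set where $|k_{\gamma o}|>\tau$ has volume at most $C(e_\gamma/\tau)^{q/2}$. Hence $\int_\DD|k_{\gamma o}|^udV\le Ce_\gamma^{q/2}$ for $u=q$ and $u=q-1$, since both exponents exceed $q/2$. Lemmas \ref{L:loops} and \ref{L:weak} now give
\begin{equation}\label{E:psi}
\|\psi\|_{L^q(\DD)}\le C\delta,\qquad
1-V(\DD)=\sum_{\gamma\ne1}\int_\DD|k_{\gamma o}|^qdV=o(\eps).
\end{equation}
In particular $\|G\|_q\to1$. With $q'=q/(q-1)$, the function $E=\sum_{\gamma\ne1}|k_{\gamma o}|^{q-1}$ likewise satisfies
\[
\|E\|_{L^1(\DD)}=o(\eps),\qquad\|E\|_{L^{q'}(\DD)}=o(\eps^{1/2}).
\]
Each $u\in\HH$ lies in $H^1(U)$, so $u(o)=\int_Uu\,dV$. Folding $U\setminus\DD$ onto $\DD$ gives
\begin{equation}\label{E:mean}
\Big|u(o)-\int_\DD u\,dV\Big|\le\int_\DD|u|E\,dV.
\end{equation}
For $u=G=1+\psi$ the right side is $o(\delta^2)$.

The following expansion is of the kind used by Bianchi and Egnell [BE].

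\begin{Lem}\label{L:exp}
In this situation
\begin{equation}\label{E:up}
\|G\|^2-\|G\|_q^2\le\|\phi\|^2-m+o(\delta^2).
\end{equation}
If moreover $G(a)=\|G\|_\infty=1$ and $\Psi$ is the profile of $\phi/\delta$ at $a$, then
\begin{equation}\label{E:low}
\|G\|^2-\|G\|_q^2\ge\|\phi\|^2-m-\frac{n+1}{n+2}\,\delta^2\|\Psi\|^2-o(\delta^2).
\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{L:kernel} gives
\begin{equation}\label{E:norm}
\|G\|^2=\|\phi\|^2+2\Re G(o)-1-m.
\end{equation}
By H\"older's inequality and \eqref{E:mean}, $\|G\|_q\ge|G(o)|-o(\delta^2)$. Since $2\Re G(o)-1\le|G(o)|^2$, this proves \eqref{E:up}.

Under the further hypothesis, $\psi$ and its gradient vanish at the origin. Thus $\int_\DD\psi\,dV=o(\delta^2)$ by \eqref{E:psi} and \eqref{E:mean}. Since $P_o-1=O(\eps)$ on compact sets, $\psi/\delta\to\Psi$ locally uniformly. The $L^q$ bound in \eqref{E:psi} then gives $1_\DD\psi/\delta\to\Psi$ in $L^2(dV)$. As $\Psi$ has no constant or linear terms,
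\[
\int_U\Psi^2dV=0,\qquad\int_U|\Psi|^2dV\le\frac n{n+2}\|\Psi\|^2.
\]
For $2<q\le3$ we have the elementary bound
\[
|1+\psi|^q\le1+q\Re\psi+\tfrac{q^2}4|\psi|^2+\tfrac{q(q-2)}4\Re\psi^2+C|\psi|^q.
\]
Integrating over $\DD$ yields $\|G\|_q^2\le1+\frac q2\cdot\frac n{n+2}\delta^2\|\Psi\|^2+o(\delta^2)$. With \eqref{E:norm} this is \eqref{E:low}.
\end{proof}

\subsection{The contribution of short loops}

\begin{Prop}\label{P:neck}
Let $n\ge2$ and $L\to\infty$, and let $G\in\HH$ be zero-free with $\|G\|\le\|G\|_q$. Normalize so that $G(a)=\|G\|_\infty=1$ with $a$ reduced. Pass to a subsequence along which
\[
\eps^{-1}\ip a{g_la}^{-n}\to\omega_le^{i\theta_l},\qquad\omega_l\ge0\qquad(1\le l\le r).
\]
Then $\sum\omega_l=\frac12$ and $\|G-P_a\|^2=O(\eps)$. Along a further subsequence there are functions $\Phi_l\in\A$, one for each $l$ with $\omega_l>0$, such that $F_{\theta_l}+\Phi_l$ is zero-free and
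\begin{equation}\label{E:neck}
\|G\|^2-\|G\|_q^2\ge\eps\sum_{\omega_l>0}\omega_l\big(\|\Phi_l\|^2-2\cos\theta_l\big)-o(\eps).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{L:loops}, $\sum\omega_l=\frac12$ and $m/\eps\to\sum2\omega_l\cos\theta_l$. Put $\phi=G-P_a$. Lemma \ref{L:conc} and the identity \eqref{E:norm} show that $\|\phi\|\to0$. Then \eqref{E:low} and Lemma \ref{L:Bessel} give $0\ge\frac1{n+2}\|\phi\|^2-\eps-o(\delta^2)$. So $\delta^2=O(\eps)$.

Let $g=g_l$ with $\omega_l>0$. In the original coordinates write $a=(s^{-1}y,a')$ and $\ip y{gy}=e^{-i\beta}\cosh\varrho$ with $\varrho>0$. Then $\varrho\to\infty$ and $e^{in\beta}\to e^{i\theta_l}$. Comparing Gram matrices, we find $T_l\in\Un(1,1)\times\{1\}$ with
\[
T_lx(-\varrho)=\sqrt2\,y,\qquad T_lx(\varrho)=\sqrt2\,e^{-i\beta}gy.
\]
Its center $b_l$ is the midpoint of $y$ and $gy$. On $\C^2\times\{0\}$ we have $k_{\gamma a}=s^nk_{\gamma y}$. Hence, locally uniformly in $\Sigma$,
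\begin{align*}
(k_a+k_{ga})(T_lx(\zeta))
&=s^n\Big[\big(\sqrt2\cosh\tfrac{\zeta+\varrho}2\big)^{-n}+e^{in\beta}\big(\sqrt2\cosh\tfrac{\zeta-\varrho}2\big)^{-n}\Big]\\
&=e_g^{1/2}\big(F_{\theta_l}(\zeta)+o(1)\big).
\end{align*}
For $\gamma\ne1,g$, the triangle inequality gives
\[
|k_{\gamma a}(b_l)|\le Ce_g^{-1/2}\min(e_\gamma,e_{g^{-1}\gamma}).
\]
By parity, one of $\gamma$ and $g^{-1}\gamma$ has length at least $2$. So these terms have sum $o(\eps^{1/2})$ by Lemma \ref{L:loops}, and $e_g^{-1/2}P_a\circ T_l\circ x\to F_{\theta_l}$.

Define
\begin{equation}\label{E:Phi}
\Phi_l=\lim e_g^{-1/2}\,\phi\circ T_l\circ x\in\A.
\end{equation}
Then $F_{\theta_l}+\Phi_l$ is a limit of zero-free functions. It does not vanish identically, since $\Phi_l$ is bounded on $\R$. Hence it is zero-free.

We have seen that $|k_{\gamma a}(b_l)|$ is comparable to $\eps^{1/2}$ for $\gamma\in\{1,g_l\}$ and is $o(\eps^{1/2})$ otherwise. In particular $d(b_l,\Gamma a)\to\infty$. If $d(b_l,\gamma b_j)$ stayed bounded, we would get $\{\gamma,\gamma g_j\}=\{1,g_l\}$, which forces $j=l$. So the frames at $a$ and at the $b_l$ diverge, and Lemma \ref{L:Bessel} gives
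\[
\|\phi\|^2\ge\delta^2\|\Psi\|^2+\eps\sum\omega_l\|\Phi_l\|^2-o(\eps).
\]
Substituting this in \eqref{E:low} proves \eqref{E:neck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
If no $L_0$ exists, there is a sequence with $L\to\infty$ and $\quo(H(Z))\le\quo_n$. By \eqref{E:quo}, Proposition \ref{P:neck} applies. The left side of \eqref{E:neck} is nonpositive. By Proposition \ref{P:strip}, the sum on the right is a fixed positive number, which is a contradiction. Sharpness is Lemma \ref{L:upper}.
\end{proof}

In any dimension, \eqref{E:neck} and \eqref{E:quo} show that a sequence with $\quo(H(Z))\le\quo_n$ satisfies
\begin{equation}\label{E:lower}
\quo(H(Z))\ge\quo_n\Big(1-\Big(\frac{n+1}n+o(1)\Big)\eps\Big).
\end{equation}
With Lemma \ref{L:loops} this proves the first bound in Theorem \ref{T:Low}(a).

\begin{Remark}
Injectivity of $H$ was not used, so Theorem \ref{T:Main} also holds for immersions if $\meas$ and $\vol$ are counted with multiplicity. The absence of zeros cannot be dropped. Indeed, the lift $\Gamma$ can be chosen so that $m\sim\eps$, and then \eqref{E:up} gives $\|P_a\|<\|P_a\|_q$.
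\end{Remark}

\section{Dimensions two and three}\label{S:low}

\subsection{First variation}

By Lemma \ref{L:upper}, Proposition \ref{P:neck} applies to any sequence of extremal maps with $L\to\infty$.

\begin{Lem}\label{L:EL}
For such a sequence all the $\Phi_l$ vanish.
\end{Lem}

\begin{proof}
Let $H$ be extremal, $h=\det H'$ and $u\in\HH$. The ratio $u/G$ descends to a smooth function on $\bar\Omega$. Integrating from $w_1=0$, we find a holomorphic $X$, smooth on $\bar\Omega$, with $\dee(hX)/\dee w_1=hu/G$. For small complex $\tau$ the map $H+\tau X\,\dee H/\dee w_1$ is admissible, and its Jacobian is $h(1+\tau u/G)+O(\tau^2)$. Differentiating \eqref{E:quo}, we obtain in the notation of \S\ref{SS:second}
\begin{equation}\label{E:EL}
(u,G)=\frac{\|G\|^2}{\|G\|_q^q}\int_\DD u\,\bar G|G|^{q-2}dV.
\end{equation}
The factor in front tends to $1$.

Take $u=P_b$ with $b$ at bounded distance from $b_l$. Then $u$ is bounded in $L^q(\DD)$, and it tends to $0$ locally uniformly by \eqref{E:near}. Hence $\|u\|_{L^{q'}(\DD)}\to0$. Also $\big|\bar G|G|^{q-2}-1\big|\le C(|\psi|+|\psi|^{q-1})$. By \eqref{E:psi} and \eqref{E:mean}, the integral in \eqref{E:EL} therefore equals
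\[
\int_\DD u\,dV+o(\delta)=\bar{P_a(b)}+o(\eps^{1/2}).
\]
The left side of \eqref{E:EL} is $\bar{G(b)}$, and $P_a(b)=O(\eps^{1/2})$. Thus $\phi(b)=o(\eps^{1/2})$, and \eqref{E:Phi} gives $\Phi_l=0$.
\end{proof}

It follows that $F_{\theta_l}$ itself is zero-free for some $l$. This is impossible for $n=3$, which proves Theorem \ref{T:Low}(b).

\subsection{The Reinhardt examples}

For $\Omega_{L,\kappa}$ use the coordinates $(\zeta,w')\mapsto x(\zeta)+(0,0,w')$, which identify $\{|w'|^2<2\cos\alpha\}$ with $U$. This identification has Jacobian $x_0(\zeta)^{-n-1}$, and the covering becomes
\[
(z,w)=\big(e^{2\pi i\zeta/L},\,e^{\pi i\kappa\zeta/L}w'\big).
\]
So for $G$ associated with $H$, the function $\tilde G=G\circ x$ satisfies
\begin{equation}\label{E:Gh}
\tilde G(\zeta)^{(n+1)/n}=\text{const}\cdot z\det H'(z,0)\,e^{\pi i(n-1)\kappa\zeta/L}.
\end{equation}
Hence $\tilde G(\zeta+L)=\chi\tilde G(\zeta)$, where $\chi^{n+1}=e^{\pi in(n-1)\kappa}$. The generator of $\Gamma$ acts by $gx(\zeta)=e^{i\beta}x(\zeta+L)$ with $e^{in\beta}=\chi$. If $y$ is a multiple of $x(t+i\alpha)$, it follows that
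\begin{equation}\label{E:phase}
\ip y{gy}^{-n}=(1+o(1))\,\chi e^{in\alpha}(2\cos\alpha)^ne^{-nL/2}.
\end{equation}

Now let $n=2$. Then $\eps\le(8+o(1))e^{-L}\cos^2\alpha$, so \eqref{E:lower} gives
\begin{equation}\label{E:96}
\quo^*(Z_{L,\kappa})\ge8\pi-(96\pi+o(1))e^{-L}.
\end{equation}
Suppose that extremals exist along a sequence $L\to\infty$. Lemma \ref{L:EL} forces $e^{i\theta_1}=1$, that is, $\chi e^{2i\alpha}\to1$. Since $\chi^3=e^{2\pi i\kappa}$ and $0\le\kappa\le\frac12$, we get $\cos2\alpha\le\cos\frac{2\pi\kappa}3+o(1)$. Along a subsequence we would then have
\begin{equation}\label{E:ifext}
\quo^*(Z_{L,\kappa})\ge8\pi-\Big(96\pi\cos^2\frac{\pi\kappa}3+o(1)\Big)e^{-L}.
\end{equation}
We will contradict this for $\kappa>0$ by constructing better maps.

\subsection{Test maps}

\begin{Lem}\label{L:test}
Let $n\in\{2,3\}$, $0\le\kappa\le\frac12$ and $0\le\theta\le1$. Put
\[
\vartheta=\frac{n(n-1)}{n+1}\pi\kappa,\qquad\alpha_0=\frac{\theta-\vartheta}n.
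\]
Let $\Phi$ be holomorphic near $\bar\Sigma$, with $\Phi=O(e^{-|t|/2})$ and $\|\Phi\|^2\le2$. Suppose that $F_\theta+\Phi$ has no zeros on $\bar\Sigma$. Then, as $L\to\infty$,
\[
\frac{\quo^*(Z_{L,\kappa})}{\quo_n}\le1-\frac{n+1}n\big(2\cos\theta-\|\Phi\|^2+o(1)\big)(2\cos\alpha_0)^ne^{-nL/2}.
\]
\end{Lem}

\begin{proof}
Use the lift with $\chi=e^{i\vartheta}$. Put $a=x(i\alpha_0)/\sqrt{2\cos\alpha_0}$ and
\begin{gather*}
k(\zeta)=k_a(x(\zeta))=(2\cos\alpha_0)^{n/2}\big(2\cosh\tfrac{\zeta+i\alpha_0}2\big)^{-n},\\
\eta=(2\cos\alpha_0)^{n/2}e^{-nL/4-in\alpha_0/2}.
\end{gather*}
Let $G=P_a+\phi\in\HH$ be independent of $w$, with
\[
\tilde G(\zeta)=\sum_{j\in\mathbb Z}\chi^j\big(k(\zeta-jL)+\eta\,\Phi(\zeta-\tfrac L2-jL)\big).
\]
For $|t|\le L/2$ we have $|\tilde G-k|\le C|\eta|$ and $|k|\ge ce^{-n|t|/2}$. So $\tilde G/k$ is as close to $1$ as we like on $|t|\le L/2-R$, provided $R$ is a large constant. Also $\tilde G(L/2+\zeta)/\eta\to F_\theta+\Phi$ uniformly on compact subsets of $\bar\Sigma$. Hence $\tilde G$ has no zeros on $\bar\Sigma$ for large $L$.

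Along $\R$ the argument of $k$ changes by $-n\alpha_0$. That of $F_\theta+\Phi$ changes by $\theta$, because $|\Phi|<|F_\theta|$ on $\R$ by \eqref{E:point}. So the change of $\arg\tilde G$ over one period is close to $\theta-n\alpha_0=\vartheta$. It is congruent to $\vartheta$ modulo $2\pi$, and so equals $\vartheta$. Consequently \eqref{E:Gh} defines a single-valued zero-free function $h(z)=\det H'(z,0)$ on $\bar D$, and $G$ comes from the shear \eqref{E:shear}.

Integration over one period gives $\|\phi\|^2=|\eta|^2(\|\Phi\|^2+o(1))$. By \eqref{E:phase} we have $\eps\sim2|\eta|^2$ and $m=|\eta|^2(2\cos\theta+o(1))$. Now apply \eqref{E:up} and \eqref{E:quo}.
\end{proof}

In the two examples below we write $Y=2\cosh\zeta$, so that $\Re Y\ge0$ on $\bar\Sigma$.

\begin{Ex}
Let $n=2$ and $S(\zeta)=\pi^{-1/2}\int_{-\infty}^\zeta e^{-u^2}du$. For small $\theta>0$ define $\Phi$ by
\[
F_\theta+\Phi=\Big(Y+\frac\theta{Y+2}\Big)e^{i\theta S}.
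\]
The first factor has positive real part on $\bar\Sigma$, and $|\Phi|\le C\theta e^{-|t|}$. Lemma \ref{L:test} gives
\[
\quo^*(Z_{L,\kappa})\le8\pi-\Big(96\pi(1-C\theta^2)\cos^2\Big(\frac{\pi\kappa}3-\frac\theta2\Big)+o(1)\Big)e^{-L}.
\]
This is the upper bound in Theorem \ref{T:Low}(a) for $n=2$. For $\kappa=0$, letting $\theta\to0$ and using \eqref{E:96} gives the asymptotic formula. For $\kappa>0$ and small fixed $\theta$, the coefficient exceeds $96\pi\cos^2(\pi\kappa/3)$. This contradicts \eqref{E:ifext} and proves Theorem \ref{T:Low}(c).
\end{Ex}

\begin{Ex}
Let $n=3$, $\theta=0$ and $X=2\cosh(\zeta/2)$. Then $X^2=Y+2$ and $F_0=X^3-3X$, so that
\[
F_0+4X^{-3}=Y^2(Y+3)X^{-3}.
\]
Here $X^{-3}$ is the reproducing kernel of $\A$ at $0$, and $\|4X^{-3}\|^2=2$. For small $\tau>0$ define $\Phi$ by
\[
F_0+\Phi=(Y^3+3Y^2+\tau^2Y+\tau^2)\,X^{-3}\,(1-\tau X^{-4}).
\]
The cubic has its roots in $\Re Y<0$ by the Routh--Hurwitz criterion, and $|X|^4\ge4$. So there are no zeros on $\bar\Sigma$. Moreover
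\[
\Phi=4X^{-3}-\tau Y^2(Y+3)X^{-7}+O(\tau^2e^{-|t|/2}).
\]
The function $Y^2(Y+3)X^{-7}$ is $O(e^{-|t|/2})$ and equals $5/32$ at $\zeta=0$. Hence $\|\Phi\|^2=2-\frac54\tau+O(\tau^2)<2$. Lemma \ref{L:test} now gives the upper bound for $n=3$, and the proof of Theorem \ref{T:Low} is complete.
\end{Ex}

Our arguments leave the following questions open.

\begin{Q}
For $n=2$ or $3$, does $\quo^*(Z)=\quo_n$ force $\Omega$ to be biholomorphic to the ball?
\end{Q}

\begin{Q}
Can an extremal fail to exist when $\Omega$ is strongly convex?
\end{Q}

\end{document}
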